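\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\unm}{^{\mathrm{unm}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}~}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of a bound on the\\
projective dimension of three cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engheta proved that $R/J$ has projective dimension at most 36 whenever $J$ is
generated by three cubic forms in a polynomial ring $R$ over a field. We give a
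short proof of his theorem, including its refinements, with 15 in place of 36.
The proof uses the divisor class group of a single cubic in $J$, and needs no
classification of unmixed ideals.
\end{abstract}

\section{Introduction}

Let $R=k[X_1,\ldots,X_n]$, where the field $k$ and the number $n$ are arbitrary.
Ideals of $R$ are understood to be homogeneous. We are concerned with one case
of a question of Stillman.

\begin{question}[{\cite[Problem 3.14]{ps}}]
If $J\subset R$ is generated by $N$ forms of degrees $d_1,\ldots,d_N$, can the
projective dimension of $R/J$ be bounded in terms of these degrees alone?
\end{question}

The degrees must enter the bound even for $N=3$, by examples of Burch \cite{b}.
Ananyan and Hochster \cite{ah2} answered the question affirmatively, but their
general method does not give small bounds.

For three cubics, Engheta \cite{e1,e2} obtained the bound 36 and found an
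example of projective dimension 5. Mantero and McCullough \cite{mm1,mm2} later
showed that 5 is the optimal bound. Both proofs sort the ideals by multiplicity
and then go through the possible primary decompositions of the unmixed part of
$J$ or of a link. The case analysis is long, and it depends on structure
theorems for primary ideals of low multiplicity.

In this paper we reprove Engheta's theorem without that analysis, and get the
bound 15 (Theorem~\ref{thm:main}). We do not recover the optimal bound 5. The
idea is as follows. If $J=(f,g,h)$ has height two, then its projective dimension
is controlled by the unmixed ideal $(f,g):h$. When $R/(f)$ is normal, this ideal
is a divisor on $R/(f)$, and its projective dimension is controlled by the
\emph{class} of the divisor. We show that all divisor classes on a normal cubic
come from a polynomial subring on at most 13 generators, so that $g$ and $h$
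play no further role. When $J$ contains no normal cubic, its generators involve
at most 15 variables.

The reduction to a link (Lemma~\ref{lem:link}) is due to Engheta
\cite[Theorem~7]{e1}; we include a proof. Subrings generated by regular
sequences appear in \cite{e2} and are central to the work of Ananyan and
Hochster \cite{ah1,ah2}, where factoriality is also exploited. Projecting a
cubic from a singular point or from a linear subspace is a classical device.
Marquand and Viktorova \cite{mv} used the first projection to show that a
complex cubic threefold with isolated singularities fails to be
$\mathbb{Q}$-factorial exactly when it contains a plane or a cubic scroll.
Step~1 of Proposition~\ref{prop:normal} is an analogue of their result. Our
treatment of reducible quadrics uses the residual exact sequence, as is done
for space curves in \cite{hs,dn}.

\subsection{Preliminaries}

{\bf Notation.}
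We write $\hgt J$ for the height of $J$, $e(R/J)$ for the multiplicity, and
$J\unm$ for the intersection of the primary components of $J$ of minimal height.
Projective dimension is taken over $R$ unless a subscript says otherwise, and
$\pd 0=-\infty$. Extending the field does not affect our statements, so
\emph{we assume that $k$ is algebraically closed}.

A form \emph{needs at most $t$ variables} if it is a polynomial in $t$ linear
forms. The \emph{rank} of a quadric is the least such $t$. In every
characteristic it equals the codimension in $k^n$ of the singular locus of the
quadric, and the quadric is irreducible exactly when its rank is at least 3.
A form $F$ is \emph{normal} if $R/(F)$ is a normal domain.

We use two elementary facts repeatedly. If $K$ is unmixed of height two, then so
is every proper ideal of the form $K:K'$. If $K$ is unmixed of height two and
contains a linear form $\ell$, then $K$ is a complete intersection, because
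$R/(\ell)$ is factorial.

\medskip

We also need three classical theorems. Here $\Cl(B)$ is the divisor class group
of a Noetherian normal domain $B$.

\begin{itemize}
\item[(N)] (Nagata; \cite[\S7]{f}.) If a localization $S^{-1}B$ is factorial,
then $\Cl(B)$ is generated by the height one primes that meet $S$. If moreover
$S$ is generated by prime elements, then $B$ is factorial.

\item[(G)] (Grothendieck; \cite[XI, 3.14]{g} with \cite[\S10]{f}.) A graded
hypersurface ring over any field is factorial if it is regular in codimension
three. This applies to a smooth projective hypersurface in at least five
variables, and to a quadric whose rank over the algebraic closure is at least 5.

\item[(D)] (del Pezzo, Bertini; \cite{eh}.) A height two prime of $R$ that
contains no linear form has multiplicity at least 3. If the multiplicity is 3,
the prime is generated by the $2\times2$ minors of a $2\times3$ matrix of linear
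forms.
\end{itemize}

The first lemma passes from three-generated ideals to unmixed ideals.

\begin{lemma}\label{lem:link}
Let $J=(f,g,h)$ have height two, where $f,g,h$ are forms and $f,g$ are coprime.
Put $I=J\unm$ and $L=(f,g):h$.
\begin{itemize}
\item[(i)] We have $L=(f,g):I$ and $\pd R/J\leq\max\{2,\ \pd R/L+1\}$.
\item[(ii)] If $p_1,p_2\in I$ are coprime forms and $I'=(p_1,p_2):I$, then
$\pd R/J\leq\max\{4,\ \pd R/I'+1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $I/J$ is supported in codimension at least three and $(f,g)$ is
unmixed, so $L=(f,g):J=(f,g):I$. The inequality in (i) comes from the exact
sequence
\begin{equation}\label{eq:link}
0\longrightarrow R/L\xrightarrow{\ h\ }R/(f,g)\longrightarrow R/J
\longrightarrow0 .
\end{equation}
For (ii), let $\omega=\Ext^2_R(R/I,R)$. Then
$\omega\cong\Hom_R(R/I,R/(p_1,p_2))=I'/(p_1,p_2)$, which gives
$\pd\omega\leq\max\{2,\ \pd R/I'-1\}$. In the same way $\omega\cong L/(f,g)$,
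which gives $\pd R/L\leq\max\{2,\ \pd\omega+1\}$. Now apply (i).
\end{proof}

Let $F$ be a normal form and $B=R/(F)$. Suppose that $F$ lies in a subring
$A=k[w_1,\ldots,w_s]$ generated by a regular sequence of forms. Then $A$ is a
polynomial ring and $R$ is free over $A$, so $B$ is free over $B_0=A/FA$. Hence
$B_0$ is a normal domain, and extension of divisorial ideals defines a map
$\Cl(B_0)\to\Cl(B)$. If this map is surjective, we call $A$ a
\emph{model of size $s$} for $F$. Each of the following conditions makes $A$ a
model.
\begin{itemize}
\item[(M1)] The $w_i$ are linear. Then $B$ is a polynomial ring over $B_0$, and
the map is bijective \cite[\S8]{f}.
\item[(M2)] $\Cl(B)$ is generated by height one primes that are generated by
elements of $A$. Such a prime is extended from its contraction to $B_0$, which
has height one by flatness.
\end{itemize}
In particular, $k[F]$ is a model when $B$ is factorial.

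\begin{lemma}\label{lem:model}
Let $F$ be a normal form with a model of size at most $t$, where $t\geq3$. Then
$\pd R/K\leq t-1$ for every unmixed ideal $K$ of height two containing $F$.
\end{lemma}

\begin{proof}
Keep the notation above. The ideal $K/(F)$ of $B$ is divisorial, so it is
isomorphic to $D\otimes_AR$ for a divisorial ideal $D$ of $B_0$. Since $D$ is
reflexive, it has depth at least $\min\{2,s-1\}$ at every maximal ideal of
$B_0$. By the Auslander--Buchsbaum formula,
$\pd_AD\leq\max\{s-2,1\}\leq t-2$. Thus $\pd K/(F)\leq t-2$ by flatness, and the
exact sequence $0\to K/(F)\to B\to R/K\to0$ finishes the proof.
\end{proof}

\section{Ideals generated by three cubics}

The following is the main theorem of \cite{e2}, with the bounds 16, 20 and 36
given there all replaced by 15, and without the hypothesis $e(R/J)\leq5$ in
part (c).

\begin{thm}\label{thm:main}
Let $J\subset R$ be generated by three cubic forms, and let $I=J\unm$. Then
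$\pd R/J\leq15$. In addition:
\begin{itemize}
\item[(a)] $\pd R/J\leq3$ if $\hgt J=3$, or if $\hgt J=2$ and $I$ contains a
linear form.
\item[(b)] $\pd R/J\leq4$ if $\hgt J=1$, or if $I$ contains a quadric.
\item[(c)] $\pd R/J\leq4$ if an ideal linked to $I$ by a complete intersection
of cubics contains a quadric.
\item[(d)] For $\hgt J=2$, the bounds according to multiplicity are
\[
\begin{array}{r|ccc}
e(R/J) & 1,\,8 & 2,\,7 & 3,\,4,\,5,\,6\\ \hline
\pd R/J\ \leq & 3 & 4 & 15
\end{array}
\]
\end{itemize}
\end{thm}

Sections~\ref{sec:normal} and~\ref{sec:nonnormal} give the bound 15 in height
two. Section~\ref{sec:quadric} is needed only for height one and for the
refinements. We put the pieces together in Section~\ref{sec:proof}.

\subsection{Normal cubics}\label{sec:normal}

\begin{prop}\label{prop:normal}
Every normal cubic $f$ has a model of size at most 13. If $f$ needs more than 13
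variables, then it has a model of size at most 5.
\end{prop}

\begin{proof}
By (M1) it suffices to prove the second assertion, and we may replace $R$ by the
smallest subring generated by linear forms that contains $f$. So $f$ needs all
$n\geq14$ variables. We may also assume that $B=R/(f)$ is not factorial.

\step{Step 1.} \emph{There are independent linear forms $x,y$ with
$f\in(x,y)$.}

By (G), the projective hypersurface $V(f)$ has a singular point. Move it to
$(1:0:\cdots:0)$. Then $f=X_1q+c$ with $q,c\in k[X_2,\ldots,X_n]$, and $q\neq0$
because $f$ needs all the variables. The ring $B[1/q]=k[X_2,\ldots,X_n][1/q]$ is
factorial. By (N), the minimal primes $P_i$ of $(q,f)$ generate $\Cl(B)$. Write
$\operatorname{div}(q)=\sum m_iP_i$ on $B$, so that
\[
\sum m_i\,e(R/P_i)=e(R/(q,f))=6 .
\]
At most one $P_i$ has multiplicity greater than 3. Such a prime has $m_i=1$, so
its class is a combination of the other classes. Since $\Cl(B)\neq0$, some
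$P=P_i$ of multiplicity at most 3 is not principal in $B$.

Suppose that $P$ contains no linear form. By (D), $f$ is then a combination,
with linear coefficients, of the three minors of a $2\times3$ matrix of linear
forms. So $f$ needs at most 9 variables, a contradiction. Hence $P$ contains a
linear form $x$. As $P\neq(x,f)$, the cubic $f$ is reducible modulo $x$, and
therefore has a linear factor $y$ modulo $x$.

\step{Step 2.} \emph{For a suitable choice of the generators $x,y$ of $(x,y)$,
the ring $B[1/x]$ is factorial.}

Write $R=k[x,y,\mathbf z]$ and $f=xa+yb$ with quadrics $a,b$. Let
$a_0,b_0\in k[\mathbf z]$ be obtained from $a,b$ by setting $x=y=0$. Then
\[
f=xa_0+yb_0+x^2\ell_1+xy\,\ell_2+y^2\ell_3
\]
with linear forms $\ell_i$. If $\alpha a_0+\beta b_0$ had rank at most 4 for two
points $(\alpha:\beta)\in\PP^1$, then $f$ would need at most $2+8+3=13$
variables. So this happens for at most one point. After a linear change of $x,y$
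and the corresponding change of $a,b$, we may assume that
\begin{equation}\label{eq:rank}
\operatorname{rank}(a_0+\beta b_0)\geq5\qquad\text{for all }\beta\in k .
\end{equation}

Put $\lambda=y/x$. Then
\[
B[1/x]=k[\lambda,x^{\pm1},\mathbf z]/(Q_\lambda),\qquad
Q_\lambda=a(x,\lambda x,\mathbf z)+\lambda\,b(x,\lambda x,\mathbf z),
\]
and $Q_\lambda$ is a quadric in $x,\mathbf z$ with coefficients in $k[\lambda]$.
For $\beta\in k$, the quadric $Q_\beta$ restricts to $a_0+\beta b_0$ on $x=0$,
so it has rank at least 5. In particular $Q_\beta$ is irreducible, and
$\lambda-\beta$ is a prime element of $B[1/x]$.

Inverting all the elements $\lambda-\beta$ gives
$k(\lambda)[x^{\pm1},\mathbf z]/(Q_\lambda)$. By semicontinuity of the dimension
of the singular locus, $Q_\lambda$ has rank at least 5 over the algebraic closure
of $k(\lambda)$. So this last ring is factorial by (G), and $B[1/x]$ is
factorial by (N).

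\step{Step 3.} \emph{Construction of the model.}

By Step 2 and (N), the minimal primes of $(x,f)=(x,yb)$ generate $\Cl(B)$. Note
that $b\notin(x)$, since $f$ is irreducible.

Suppose first that $b$ is irreducible modulo $x$. The minimal primes are then
$(x,y)$ and $(x,b)$, and $b_0\neq0$. By \eqref{eq:rank}, $a_0$ is irreducible and
is not a scalar multiple of $b_0$. Hence $x,y,a,b$ is a regular sequence, and
$k[x,y,a,b]$ is a model by (M2).

Otherwise $b=uv+xw$ with linear forms $u,v,w$. Then $f=xa'+yuv$, where
$a'=a+yw$, and the minimal primes are $(x,y)$, $(x,u)$ and $(x,v)$. We have
$a'\notin(x,y,u,v)$, or else $f$ would need at most 8 variables. So a basis of
the span of $x,y,u,v$, followed by $a'$, is a regular sequence of length at most
5. It generates a model by (M2).
\end{proof}

\subsection{Non-normal cubics}\label{sec:nonnormal}

Both parts of the next lemma are classical. We prove them to make clear that
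they hold in every characteristic.

\begin{lemma}\label{lem:nonnormal}
\begin{itemize}
\item[(i)] An irreducible cubic $f$ that is not normal needs at most 5
variables.
\item[(ii)] If $f,g$ are coprime cubics and $f+tg$ is reducible for all
$t\in k$, then $f,g\in k[x,y]$ for some linear forms $x,y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $n\geq6$. By Serre's criterion, $V(f)$ is singular along a
subvariety $\Sigma$ of codimension two in $\PP^{n-1}$. By Bertini's theorem, a
general plane meets $V(f)$ in an integral cubic curve, and this curve is
singular at the $\deg\Sigma$ points where the plane meets $\Sigma$. An integral
plane cubic has at most one singular point, so $\Sigma=V(x,y)$ is linear. Write
$f=xa+yb$. The partial derivatives of $f$ vanish on $\Sigma$, so $a,b\in(x,y)$.
Thus $f=x^2\ell_1+xy\,\ell_2+y^2\ell_3$ with linear forms $\ell_i$.

(ii) Let $\ell_t$ be a linear factor of $f+tg$. No two of the $\ell_t$ are
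proportional, because $f$ and $g$ are coprime. The ideal $(\ell_t,g)$ has height
two and contains $(f,g)$, so $\ell_t$ lies in a minimal prime of $(f,g)$. One of
these primes therefore contains $\ell_t$ for infinitely many $t$, and so is
generated by two linear forms $x,y$.

Regard $f$ and $g$ as polynomials over $k[x,y]$ in the remaining variables.
Choose a monomial whose coefficient $g'$ in $g$ is nonzero, and let $f'$ be its
coefficient in $f$. Whenever $\ell_t\in(x,y)$, the form $\ell_t$ divides
$f'+tg'$, and hence divides
\[
(f+tg)g'-g(f'+tg')=fg'-gf' .
\]
It follows that $fg'=gf'$, so $g$ divides $g'$. Since $\deg g'\leq3$, we get
$g'=\gamma g$ and $f'=\gamma f$ for a nonzero scalar $\gamma$.
\end{proof}

\subsection{Unmixed ideals containing a quadric}\label{sec:quadric}

\begin{prop}\label{prop:quadric}
Let $K$ be unmixed of height two. If $K$ contains a quadric $q$ and a form $c$
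of degree at most 3 that is coprime to $q$, then $\pd R/K\leq3$.
\end{prop}

\begin{proof}
If $q$ is irreducible, then it is normal by Serre's criterion. It has a model of
size at most 4, by (M1) if its rank is at most 4 and by (G) otherwise. So
Lemma~\ref{lem:model} applies.

Now let $q$ have a linear factor $x$. We may assume that $K$ contains no linear
form. Choose a nonzero linear form $y$ with $xy\in K$, taking it independent of
$x$ if that is possible. The ideals $K:x$ and $K:y$ are unmixed of height two
and contain linear forms, so they are complete intersections. Write
$K:y=(x,p)$. Let bars denote images in $\bar R=R/(x)$. Since $\bar c\neq0$, we
can write $\bar K=FH$, where $F$ is a form and the ideal $H$ lies in no height
one prime of $\bar R$. From $K\subseteq(x,p)$ we see that $\bar p$ divides $F$.

We claim that $H$ contains a nonzero form of degree at most one. If
$\deg F\geq2$, take $\bar c/F$. If $\deg F=1$, then $p$ is linear and
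independent of $x$, and we may take $F=\bar p$. We have $yp\in K$. If $y$ were a
multiple of $x$, then $xp\in K$, contrary to the choice of $y$. So $\bar y$ is a
nonzero element of $H$, which proves the claim.

Consider the exact sequence
\begin{equation}\label{eq:residual}
0\longrightarrow R/(K:x)\xrightarrow{\ x\ }R/K\longrightarrow\bar R/\bar K
\longrightarrow0 .
\end{equation}
At a prime of $R$ of height at least 4, the first term has depth at least 2 and
the second has depth at least 1. Hence no such prime is associated to
$\bar R/\bar K$, or to its submodule $F\bar R/FH\cong\bar R/H$. So either
$H=\bar R$, or $H$ is unmixed of height two in $\bar R$ and, by the claim, a
complete intersection. In both cases $\pd_{\bar R}\bar K=\pd_{\bar R}H\leq1$.
Therefore $\pd\bar R/\bar K\leq3$, and \eqref{eq:residual} gives
$\pd R/K\leq3$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

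\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\hgt J=3$, then $J$ is a complete intersection and $\pd R/J=3$.

If $\hgt J=1$, divide the generators by their greatest common divisor. This
gives an isomorphic ideal $J'$ generated by three forms of a common degree at
most 2. Clearly $\pd R/J\leq3$ unless $J'$ is generated by quadrics and has
height two. In that case write $J'=(q_1,q_2,q_3)$ with $q_1,q_2$ coprime.
Proposition~\ref{prop:quadric} gives $\pd R/((q_1,q_2):q_3)\leq3$, and so
$\pd R/J\leq4$ by Lemma~\ref{lem:link}(i).

From now on $\hgt J=2$. Let $V$ be the space of cubics in $J$. The members of
$V$ that are coprime to a given nonzero form make up a dense open subset. So any
nonzero $f\in V$ belongs to a spanning set $f,g,h$ of $V$ with $g$ and $h$ both
coprime to $f$. For such a set we write $L=(f,g):h$.

\step{The bound 15.}
If $V$ contains a normal cubic, take it as $f$. Then $\pd R/L\leq12$ by
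Proposition~\ref{prop:normal} and Lemma~\ref{lem:model}, so $\pd R/J\leq13$ by
Lemma~\ref{lem:link}(i).

Suppose that $V$ contains no normal cubic. If it contains an irreducible cubic,
then it is spanned by irreducible cubics, since irreducibility is an open
condition. By Lemma~\ref{lem:nonnormal}(i), $V$ then lies in a subring generated
by 15 linear forms. If it contains no irreducible cubic, apply
Lemma~\ref{lem:nonnormal}(ii) to $f,g$ and to $f,h$; then 4 linear forms suffice.
In both cases $\pd R/J\leq15$ by Hilbert's syzygy theorem.

\step{Part (a).}
Here $I$ is a complete intersection. Linkage preserves the Cohen--Macaulay
property \cite{psz}, so $\pd R/L\leq2$. Apply Lemma~\ref{lem:link}(i).

\step{Part (b).}
Let $q\in I$ be a quadric, choose $c\in V$ coprime to $q$, and put
$I'=(q,c):I$. Then $\pd R/I'\leq3$ by Proposition~\ref{prop:quadric}. Apply
Lemma~\ref{lem:link}(ii).

\step{Part (c).}
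Let $I'=(p_1,p_2):I$ contain a quadric $q$, where $p_1,p_2\in I$ are coprime
cubics. A general linear combination of $p_1$ and $p_2$ is coprime to $q$, so
$\pd R/I'\leq3$ by Proposition~\ref{prop:quadric}. Again apply
Lemma~\ref{lem:link}(ii).

\step{Part (d).}
An unmixed ideal of height two and multiplicity 1 is generated by two linear
forms. One of multiplicity 2 contains a quadric. Indeed, by the associativity
formula it is either prime, and then contains a linear form by (D), or it
contains the product of two linear primes, possibly equal. So the cases
$e(R/J)=1,2$ follow from (a) and (b).

By \eqref{eq:link}, $e(R/L)=9-e(R/J)$. If $e(R/J)=8$, then $\pd R/L=2$ and
Lemma~\ref{lem:link}(i) gives the bound 3. If $e(R/J)=7$, then $L$ contains a
quadric and (c) gives the bound 4. The last column is the bound 15.
\end{proof}

\section{A normal cubic and two forms of any degree}

Nothing in Section~\ref{sec:normal} depends on $g$ and $h$. So, in contrast with
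Burch's examples, a single normal cubic among three generators bounds the
projective dimension, whatever the other two degrees may be.

\begin{cor}
Let $k$ be algebraically closed, let $f\in R$ be a normal cubic, and let $g,h$ be
forms of arbitrary positive degrees. Then $\pd R/(f,g,h)\leq13$. If $f$ needs
more than 13 variables, then $\pd R/(f,g,h)\leq5$.
\end{cor}

\begin{proof}
If $(f,g,h)$ has height one, it equals $(f)$, and if it has height three, it is
a complete intersection. Otherwise we may assume that $g$ is coprime to $f$.
Apply Proposition~\ref{prop:normal} and Lemma~\ref{lem:model} to $(f,g):h$, and
conclude by Lemma~\ref{lem:link}(i).
\end{proof}

\end{document}
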